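\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Hopf-Galois Structures of Cubefree Degree]
{Hopf-Galois Structures on Separable Extensions of Cubefree Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a separable field extension of cubefree degree $n$, not assumed to be normal, and let $G$ be the Galois group of its normal closure. We determine the Hopf-Galois structures of every type on $L/K$. For a soluble type, their number is a sum of products of local factors, which are computed from representations of $G$ of degree at most $2$. The insoluble types are also enumerated. We deduce that $L/K$ has at most $n^{9/2+o(1)}$ Hopf-Galois structures, and we prove that the exponent $9/2$ is optimal. The optimal exponent is $4$ for odd cubefree degrees and $2$ for squarefree degrees.
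\end{abstract}

\maketitle

\section{Introduction}

In the theory of Chase and Sweedler \cite{CS}, the role of the Galois group of a field extension is taken by a Hopf algebra. A given extension may have no such Hopf-Galois structure, or it may have several. For separable extensions, Greither and Pareigis \cite{GP} turned the task of finding them into a question about finite groups.

Let $L/K$ be separable of degree $n$ with normal closure $E$, and put $G=\Gal(E/K)$, $G'=\Gal(E/L)$. The Hopf-Galois structures on $L/K$ correspond to the regular subgroups $N$ of $\Perm(G/G')$ normalised by $G$. The isomorphism class of $N$ is the {\em type} of the structure. We write $e(G,N)$ for the number of structures of type $N$, and $e(G)$ for the total number. The permutation group $G$ is {\em realised} if $e(G)>0$.

For Galois extensions, $e(G,N)$ has been found when $n$ is squarefree \cite{AB} and when $n=p^2q$ \cite{CCD1,CCD2}. Without normality, the known results cover much narrower families of degrees. Childs \cite{Ch} treated prime degree, and Crespo and Salguero \cite{CrS1,CrS2} studied the degrees $p^2$, $2p$ and $2p^2$. Byott and Martin-Lyons \cite{BML} determined the realised groups and their Hopf-Galois structures for $n=pq$ with $p=2q+1$, and raised the problem of general squarefree $n$. Darlington extended their work to all products of two odd primes \cite{D1} and to degrees arising from Cunningham chains \cite{D2}. Darlington and O'Brien \cite{DO} have dealt by computer with most degrees up to $200$.

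Our aim is to count the Hopf-Galois structures on every separable extension of cubefree degree. In \cite{BML,D1,D2}, the transitive subgroups of each holomorph are listed and then sorted into isomorphism classes. We instead keep $G$ fixed and build $N$ one Sylow subgroup at a time. Each step is a problem about $1$-cocycles, which we solve in arbitrary degree (Theorem \ref{lift}). For cubefree $n$ and soluble $N$, the steps combine to give a formula
$$ e(G,N)=\sum_{A}\ \sum_{(M_1,\ldots,M_t)}\ \prod_{i=1}^t c_i(M_i) $$
(Theorem \ref{main}). There is one factor for each prime $p_i\geq5$ dividing $n$. The index $A$ consists of Hopf-Galois structures on subextensions of degree dividing $36p_i^2$, and $M_i$ is a module of order at most $p_i^2$. The factors are evaluated in \S\ref{local}. Theorem \ref{insol} covers the insoluble types. Together these results decide which $G$ are realised. For $n=pq$ with $p=2q+1$, they give the numbers of structures found in \cite{BML}, with one correction (Remark \ref{SG}).

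We draw two general consequences. The first concerns the structure of a realised group. If it is soluble, its derived length is at most $5$, and this is sharp (Theorem \ref{structure}). The second is the exact order of growth of the largest number of structures. If $e_{\max}(n)$ is the maximum of $e(G)$ over the transitive groups of degree $n$, then
$$ \limsup_{n\ \mathrm{cubefree}}\frac{\log e_{\max}(n)}{\log n}=\frac92 $$
(Theorem \ref{growth}). The corresponding exponent for the number of groups of cubefree order was recently shown to be $2$ by Dietrich and Jefferies \cite{DJ}.

Several of the ideas we use have precedents. For Galois extensions, splitting off a normal Sylow subgroup of prime order is the method of Kohl \cite{Ko} and of Crespo, Gil-Mu\~noz, Rio and Vela \cite{CGRV}, and a related gluing construction appears in \cite{CCD2}. The separation of left from right translations underlies both the description of $\Hol(C_p\rtimes C_q)$ in \cite{BML} and the pairs of homomorphisms in \cite{BC}.

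\section{Preliminaries}

All groups and modules are finite. Let $J$ be a subgroup of a group $G$. By a {\em structure} on $G/J$ we mean a group law on this set, with identity element $J$, such that $G$ acts on the resulting group $B$ through its holomorph $\Hol(B)=B\rtimes\Aut(B)$. The action need not be faithful. The normaliser in $\Perm(B)$ of the group of left translations is $\Hol(B)$. So, by \cite{GP}, the structures on $G/G'$ isomorphic to $N$ correspond bijectively to the Hopf-Galois structures of type $N$ on $L/K$. For $J\geq G'$, the structures on $G/J$ likewise correspond to the Hopf-Galois structures on $E^J/K$.

Let $B$ be a structure on $G/J$, and put $\pi(g)=gJ\in B$. Then
$$ g\cdot y=\pi(g)\,(g*y)\qquad(g\in G,\ y\in B), $$
where $*$ is an action of $G$ by automorphisms. The quotient of $B$ by a normal subgroup stable under $*$ is a structure on the cosets of an overgroup of $J$. A fibre product of structures over a common quotient is again a structure, provided that $G$ is transitive on it.

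We form $B\rtimes G$ using $*$. Both $g\mapsto\pi(g)g$ and $g\mapsto g$ are homomorphisms $G\to B\rtimes G$. A $B\rtimes G$-module $M$ therefore carries two actions of $G$, which we call $\ell$ and $r$ respectively. We write $M_\ell$, $M_r$ for the two $G$-modules. The actions agree on $J$, and as operators on $M$ we have
\begin{equation}\label{lr}
\ell(g)\,y=(g\cdot y)\,r(g).
\end{equation}
By $\Aut(M)$ we mean the group of $B\rtimes G$-automorphisms of $M$.

We use Shapiro's lemma and the following facts about a $G$-module $M$ \cite[Chapter III]{Br}. Restriction of $H^1(G,M)$ to a subgroup $D$ of index prime to $|M|$ is injective. If $D$ is also normal, the image is $H^1(D,M)^G$. The set of zeros of a $1$-cocycle is a subgroup. We write $\mu$ for the M\"obius function of the subgroup lattice of $G$.

We also need Dickson's classification \cite[II.8.27]{Hu}. For a prime $s\geq5$, a subgroup of $\PGL_2(s)$ not containing $\PSL_2(s)$ lies in one of the $s+1$ Borel subgroups, or lies in one of the $s^2$ torus normalisers (which are dihedral of order $2(s\pm1)$), or is isomorphic to $A_4$, $S_4$ or $A_5$. If its order is divisible by $s$, it lies in a Borel subgroup.

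\begin{lemma}[\cite{DE}; see also {\cite[\S2.1]{DJ}}]\label{cf}
An insoluble group of cubefree order has the form $\PSL_2(s)\times N'$, where $s\geq5$ is prime and $N'$ is a soluble group of odd order.
\end{lemma}

\begin{lemma}\label{tower}
Let $N$ be soluble of cubefree order, and let $p\geq5$ be prime. Then $N$ has a normal Hall subgroup for the set of primes $\geq p$. If all prime factors of $|N|$ are less than $p$, then the same holds for $|\Hol(N)|$.
\end{lemma}
\begin{proof}
For $q$ prime, the prime factors of $|\GL_2(q)|$ are at most $\max(q,3)$. Suppose that the largest prime factor $s$ of $|N|$ is at least $5$. As the Sylow $s$-subgroups are abelian, they centralise every chief factor, so they lie in the Fitting subgroup. Hence there is only one of them, and the first assertion follows by induction. For the second, an automorphism of prime order at least $p$ would act trivially on all factors of a characteristic series with elementary abelian factors. This is impossible, since its order is prime to $|N|$.
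\end{proof}

A non-trivial group of order dividing $36$ has a non-trivial normal Sylow subgroup. Thus every soluble group of cubefree order has a Sylow tower.

\section{Lifting a structure: some general results}

Let $I\leq J\leq G$, with no restriction on the indices, and let $B$ be a structure on $G/J$. A {\em lift} of $B$ to $G/I$ is a structure for which the projection $G/I\to B$ is a homomorphism with abelian kernel. This kernel is a $B\rtimes G$-module, with $B$ acting by conjugation and $G$ by $*$.

For a $B\rtimes G$-module $M$ and a subgroup $I'\leq J$, define
\begin{align*}
S(M)&=\{(a+b)|_J : a\in Z^1(G,M_\ell),\ b\in Z^1(G,M_r)\},\\
S_{I'}(M)&=\{\kappa\in S(M):\kappa(I')=0\},\\
w(M)&=[M^J:M_\ell^G+M_r^G].
\end{align*}
By M\"obius inversion, the number of $\kappa\in S(M)$ whose set of zeros is exactly $I$ is
$$ \nu(M)=\sum_{I\leq I'\leq J}\mu(I,I')\,|S_{I'}(M)|. $$

\begin{theorem}\label{lift}
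Let $M$ be a $B\rtimes G$-module of order $[J:I]$.
\begin{itemize}
\item[(i)] If $\gcd(|M|,|B|)=1$, the number of lifts of $B$ to $G/I$ with kernel isomorphic to $M$ is $w(M)\nu(M)/|\Aut(M)|$.
\item[(ii)] If instead $H^i(B,M)=0$ for $i=0,1,2$, the number is $h\,w(M)\nu(M)/|\Aut(M)|$, where $h$ is the order of the kernel of
\begin{equation}\label{res}
H^1(G,M_\ell)\oplus H^1(G,M_r)\longrightarrow H^1(J,M).
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
In both cases $H^1(B,M)=H^2(B,M)=0$, and $M=M_0\oplus M_1$ as a $B\rtimes G$-module, with $M_0=M^B$.

Take a lift $N$ and an isomorphism of its kernel with $M$. This isomorphism extends in exactly $|Z^1(B,M)|=|M_1|$ ways to an isomorphism $N\to M\rtimes B$ over $B$. Transporting the action of $G$, we see that $|M_1|\,|\Aut(M)|$ times the number of lifts is the number of homomorphisms $G\to\Hol(M\rtimes B)$ with three properties: they induce the given action on $B$, their automorphism parts induce $r$ on $M$, and the stabiliser of the identity is $I$.

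The map $(v,y)\mapsto(\ell(g)v,g\cdot y)$ lies in $\Hol(M\rtimes B)$ and has the first two properties. Since $H^1(B,M)=0$, any other such map differs from it by a left and a right translation by elements of $M$. Thus
\begin{equation}\label{action}
g\cdot(v,y)=\bigl(\ell(g)v+a(g)+(g\cdot y)b(g),\ g\cdot y\bigr)
\end{equation}
for unique $a(g)\in M$ and $b(g)\in M_1$. By (\ref{lr}), this defines an action if and only if $a\in Z^1(G,M_\ell)$ and $b\in Z^1(G,(M_1)_r)$. The stabiliser of the identity is then the set of zeros of $\kappa=(a+b)|_J$. As $\ell=r$ on $M_0$, the homomorphism $(a,b)\mapsto\kappa$ has image $S(M)$. It remains to show that its kernel has order $|M_1|w(M)$ in case (i), and $h|M|w(M)$ in case (ii). We may treat $M_0$ and $M_1$ separately.

Suppose that $M=M_0$, in case (i). A cocycle $a$ vanishing on $J$ is the coboundary of an element of $M^J$. There are $[M^J:M^G]=w(M)$ of these.

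Suppose that $M=M_1$. Coboundaries on $J$ extend to $G$, so the kernel in question maps onto the kernel of (\ref{res}). The pairs $(a,b)$ mapping to $0$ are the coboundaries of the pairs $(u,u')$ with $u+u'\in M^J$. Since $M_\ell^G\cap M_r^G\subseteq M^B=0$, their number is
$$ \frac{|M|\,|M^J|}{|M_\ell^G|\,|M_r^G|}=|M|\,w(M). $$

Finally, we show that (\ref{res}) is injective when $M=M_1$ has order prime to $|B|$. Let $\Gamma$ be the group of functions $\omega:B\to M$, with $(g\omega)(g\cdot y)=\ell(g)\omega(y)$. This is coinduced from the $J$-module $M$, so evaluation at $1$ gives $H^1(G,\Gamma)\cong H^1(J,M)$. By (\ref{lr}), the maps
$$ (u,u')\mapsto(y\mapsto u+yu'),\qquad
\omega\mapsto\frac1{|B|}\Bigl(\sum_y\omega(y),\ \sum_y y^{-1}\omega(y)\Bigr) $$
between $M_\ell\oplus M_r$ and $\Gamma$ are $G$-homomorphisms. The first induces (\ref{res}). The second is a left inverse to the first, because $\sum_y y$ annihilates $M$.
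\end{proof}

An abelian structure $V$ on the $J$-set $J/I$ is a $J$-module, and it comes with the cocycle $\kappa_V(j)=jI$. The group $\Aut(M)$ acts freely on the cocycles counted by $\nu(M)$, and each orbit gives one way of transporting the module structure of $M$ to $J/I$. We may therefore restate (i) as follows.

\begin{corollary}\label{byV}
Suppose that $\gcd([J:I],|B|)=1$. The lifts of $B$ are obtained by choosing an abelian structure $V$ on $J/I$ and extending its $J$-action to $B\rtimes G$ so that $\kappa_V\in S(V)$. Each choice contributes $w(V)$ lifts.
\end{corollary}

\begin{remark}\label{Agroups}
In any degree, every structure $N$ which is soluble with abelian Sylow subgroups is obtained by applying Theorem \ref{lift} along its derived series. If $N$ is abelian, use (i) with $J=G$. Otherwise, let $M$ be the last non-trivial term of the series and $C$ the preceding one. Then $M\cap Z(C)=1$ by \cite[VI.14.3]{Hu}. For each $p$, the Hall $p'$-subgroup of $C/M$ is normal in $B=N/M$ and has no non-zero fixed point on the $p$-part of $M$. Hence (ii) applies.
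\end{remark}

\begin{theorem}\label{structure}
Let $G$ be a realised group of cubefree degree $n$. Then $G$ embeds in a direct product of groups $\Hol(V)$, with $|V|$ a prime power dividing $n$, and at most two copies of a group $\PGL_2(s)$, with $s$ a prime dividing $n$. Each non-abelian composition factor of $G$ is $A_5$ or $\PSL_2(p)$ for a prime $p\mid n$. If $G$ is soluble, its derived length is at most $5$. If $n$ is squarefree, $G$ is metabelian.
\end{theorem}
\begin{proof}
By (\ref{action}), an element acts trivially on a lift if it acts trivially on $B$ and in both of the affine actions $(\ell,a)$ and $(r,b)$ on $M$. Apply this along a Sylow tower, and use Lemma \ref{cf} and the inclusion $\Hol(\PSL_2(s))\leq\PGL_2(s)^2$. This gives the embedding. The other assertions follow from Dickson's list, which shows in particular that soluble subgroups of $\GL_2(p)$ have derived length at most $4$.
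\end{proof}

The group $\Hol(C_3\times C_3)$ has derived length $5$. For squarefree $n$, the bound given in \cite[Theorem 3.3]{BML} was $4$.

\section{Extensions of cubefree degree}

From now on $n=[G:G']$ is cubefree. Write $n=n_0n_1\cdots n_t$, where $n_0\mid36$ and $n_i\in\{p_i,p_i^2\}$ for primes $5\leq p_1<\cdots<p_t$.

\subsection{Soluble case}

Let $D_i$ be the subgroup of $G$ generated by its elements of $p_i$-power order. Put $J_i=G'D_{i+1}\cdots D_t$, so that $J_0\geq\cdots\geq J_t=G'$.

\begin{lemma}\label{chain}
If $G/G'$ has a soluble structure $N$, then
\begin{equation}\label{index}
[G:J_i]=n_0n_1\cdots n_i\qquad(0\leq i\leq t),
\end{equation}
and the quotient $N_i$ of $N$ of this order is a structure on $G/J_i$.
\end{lemma}
\begin{proof}
By Lemma \ref{tower}, $N_i$ exists, it is a structure on some $G/J$, and $D_{i+1},\ldots,D_t$ act trivially on it. Thus $J\geq J_i$. But $[G:J_i]$ divides $n$ and is prime to $p_{i+1}\cdots p_t$, so $J=J_i$.
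\end{proof}

Assume (\ref{index}). A {\em top} is a family $A=(A_0,\ldots,A_t)$ in which $A_0$ is a structure on $G/J_0$ and, for $i\geq1$, $A_i$ is a lift of $A_0$ to $G/R_i$ for some subgroup $R_i$ satisfying
$$ J_i\leq R_i\leq J_0,\qquad [J_0:R_i]\mid n_i. $$
Once $A_0$ is fixed, the other $A_i$ are chosen independently of each other, and they are given by Theorem \ref{lift}(i). The structure $A_0$ has order dividing $36$, and is given by at most two applications of that theorem.

Let $U_i$ be the kernel of $A_i\to A_0$. The fibre product of $A_1,\ldots,A_i$ over $A_0$ is
$$ A_{\leq i}\cong(U_1\times\cdots\times U_i)\rtimes A_0. $$
It is a structure because the $U_j$ have coprime orders, and $J_i$ fixes its identity element.

For $i\geq1$, let $\mathcal M_i(A)$ be the set of isomorphism classes of $A_{\leq i-1}\rtimes G$-modules of order $n_i/|U_i|$ in which $U_1\times\cdots\times U_{i-1}$ has no non-zero fixed point. For $M\in\mathcal M_i(A)$, define $w(M)$ and $S_I(M)$ as before, taking $J=J_{i-1}$. The {\em local factor} of $M$ is
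\begin{equation}\label{ci}
c_i(M)=\frac{w(M)}{|\Aut(M)|}\sum_{J_i\leq I\leq R_i\cap J_{i-1}}\mu(J_i,I)\,|S_I(M)|.
\end{equation}

\begin{theorem}\label{main}
Let $N$ be a soluble group of cubefree order $n$. If (\ref{index}) fails then $e(G,N)=0$. Otherwise
$$ e(G,N)=\sum_A\ \sum_{(M_1,\ldots,M_t)}\ \prod_{i=1}^t c_i(M_i), $$
where $A$ runs over the tops, and the $M_i\in\mathcal M_i(A)$ are subject to
$$ (M_1\oplus\cdots\oplus M_t)\rtimes A_{\leq t}\cong N. $$
The total number of Hopf-Galois structures of soluble type is then
$$ \sum_A\ \prod_{i=1}^t\ \sum_{M\in\mathcal M_i(A)}c_i(M). $$
\end{theorem}
\begin{proof}
We first attach invariants to a soluble structure on $G/G'$, with quotients $N_i$ as in Lemma \ref{chain}. Put $A_0=N_0$. Let $O_i$ be the kernel of $N_i\to N_0$, and $V_i$ the kernel of $N_i\to N_{i-1}$. By coprimality,
$$ V_i=V_i^{O_{i-1}}\oplus M_i,\qquad M_i=[V_i,O_{i-1}]. $$
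The largest $p_i$-quotient of $O_i$ is $U_i=V_i/M_i$. Let $A_i$ be the quotient of $N_i$ by the kernel of $O_i\to U_i$. Then $A$ is a top, and $A_{\leq i}=N_i/[O_i,O_i]$.

The order of $O_{i-1}$ is odd and prime to $p_i$, so this group has no absolutely irreducible representation of degree $2$ in characteristic $p_i$. Its image in the automorphism group of $V_i$ is therefore abelian. Thus $N_{i-1}$ acts on $V_i$ through $A_{\leq i-1}$, and $M_i\in\mathcal M_i(A)$.

Now fix a top $A$ and modules $M_j\in\mathcal M_j(A)$. Let $N_{i-1}$ be a structure on $G/J_{i-1}$ having the prescribed invariants for indices less than $i$. We claim that exactly $c_i(M_i)$ lifts $N_i$ of $N_{i-1}$ have invariants $A_i$ and $M_i$.

Given such a lift, the quotient $N^*=N_i/V_i^{O_{i-1}}$ is a lift of $N_{i-1}$ to some $G/I^*$, with kernel $M_i$. Moreover $N_i=N^*\times_{A_0}A_i$, so $I^*\cap R_i=J_i$. Conversely, take any lift $N^*$ of $N_{i-1}$ with kernel $M_i$ and with $I^*\cap R_i=J_i$. The group $N^*\times_{A_0}A_i$ has order $[G:J_i]$, and its identity element has stabiliser $J_i$. So it is a structure on $G/J_i$. It lifts $N_{i-1}$ with kernel $M_i\oplus U_i$, where $O_{i-1}$ acts trivially on $U_i$. Hence it has the required invariants, and the two constructions are mutually inverse.

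Let $\kappa\in S(M_i)$ have set of zeros $I^*$, with $I^*\cap R_i=J_i$. Then $I^*$ automatically has index $|M_i|$ in $J_{i-1}$, since
$$ |M_i|\geq[J_{i-1}:I^*]\geq[R_i\cap J_{i-1}:J_i]=|M_i|. $$
By Theorem \ref{lift}(i), the number of choices for $N^*$ is therefore $w(M_i)/|\Aut(M_i)|$ times the number of such $\kappa$. M\"obius inversion shows that the latter number is the sum in (\ref{ci}). This proves the claim.

Since $c_i(M_i)$ does not depend on the choice of $N_{i-1}$, there are $\prod_ic_i(M_i)$ structures with the given invariants. As $N^*\cong M_i\rtimes N_{i-1}$, induction gives $N_i\cong(M_1\oplus\cdots\oplus M_i)\rtimes A_{\leq i}$, compatibly with the projections to $A_{\leq i}$.
\end{proof}

\subsection{The local factors}\label{local}

We next describe the modules which contribute, and evaluate their contributions. Both the $c_i(M)$ and the lifts $A_i$ are covered by the following setting. We have $I\leq J\leq G$ with $[J:I]\in\{p,p^2\}$ for a prime $p\geq5$, and a structure $B$ on $G/J$ of cubefree order $m$. We assume that $J$ contains the subgroup $D$ generated by the $p$-elements of $G$. Then $p\nmid m$ and $J=DI$. Also $D$ acts trivially on $B$, so it commutes with $B$ in $B\rtimes G$.

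Call a module {\em tame} if $D$ acts trivially on it, and {\em wild} otherwise. A module of order $p$ is tame. At most one structure $V$ on $J/I$ is tame, since its translations must form the group $\overline D$ induced by $D$ on $J/I$.

\begin{lemma}\label{fibre}
If $J/I$ has a structure, then $\overline D$ and the number of regular subgroups normalised by $\overline D$ are as in Table \ref{fibres}. The structures on $J/I$ correspond to those of these subgroups which are normalised by $J$.
\end{lemma}

\begin{table}[h]
\centerline{\begin{tabular}{|c|c|c|}\hline
$[J:I]$ & $\overline D$ & \# regular subgroups\\ \hline
$p$ & $C_p$ & $1$\\ \hline
$p^2$ & $C_{p^2}$ & $p$\\
 & $C_p\times C_p$ & $p^2$\\
 & non-abelian of order $p^3$ & $p$\\
 & $\F_p^2\rtimes\SL_2(p)$ & $1$\\ \hline
\end{tabular}}
\vskip3mm
\caption{Structures on a fibre}\label{fibres}
\end{table}

\begin{proof}
(Compare \cite{Ch,CrS1}.) The group $\overline D\leq\Hol(V)$ is transitive and generated by $p$-elements. If it is not a $p$-group, then $V\cong\F_p^2$ and its linear part is $\SL_2(p)$. As $p^2$ divides its order, it contains the translations, and these form its largest normal $p$-subgroup. If $\overline D$ is regular, the numbers are those of \cite{By}. Otherwise $\overline D$ is a Sylow subgroup of $\Hol(V)$, non-abelian of order $p^3$, and it contains the translations of every structure. Of its $p+1$ maximal subgroups, one contains the point stabiliser and the others are regular.
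\end{proof}

We regard $\F_p^\times$ as a group of scalars on $V$, using Teichm\"uller representatives if $V\cong C_{p^2}$. Let $\Psi$ be the group of characters $G\to\F_p^\times$ which are trivial on $J$. Let $\Psi_B$ consist of those which, as functions on $G/J$, are homomorphisms on $B$. The group $\Psi$ acts by multiplication on the set of extensions to $G$ of the $J$-action on $V$.

\begin{proposition}\label{scalar}
Let $V$ be a structure on $J/I$ which is cyclic or wild.
\begin{itemize}
\item[(i)] The extensions of the $J$-action to $G$ form at most $p$ orbits under $\Psi$, and at most one if $V$ is cyclic.
\item[(ii)] For each orbit $\mathcal O$, restriction embeds $\bigoplus_{r\in\mathcal O}H^1(G,V_r)$ in $H^1(J,V)$.
\end{itemize}
If the class of $\kappa_V$ lies in this direct sum, let the {\em support} $\Sigma_{\mathcal O}$ be the set of $r$ at which its component is non-zero.
\begin{itemize}
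\item[(iii)] Each support is non-empty. The lifts of $B$ with kernel $V$ arise from the pairs $(\ell,r)$ lying in a common orbit $\mathcal O$ for which $\Sigma_{\mathcal O}$ is defined and
$$ \ell/r\in\Psi_B,\qquad \Sigma_{\mathcal O}\subseteq\{\ell,r\}. $$
Each pair gives $[V^J:V_\ell^G+V_r^G]$ lifts, in which $B$ acts on $V$ by $\ell/r$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $r$, $r'$ be two extensions. They agree on the normal subgroup $D$, so $r'(g)r(g)^{-1}$ centralises $r(D)$. If $V$ is cyclic or $r(D)=\SL_2(p)$, then $r'/r$ is a character trivial on $J$. Its order divides $m$, so it lies in $\Psi$. Otherwise $r(D)$ is a unipotent group of order $p$, and $r$, $r'$ are triangular. The ratio of the two diagonal characters is determined by the action of $G$ on $D$. After multiplying $r'$ by an element of $\Psi$, we may therefore assume that $r'r^{-1}$ is a cocycle with values in $r(D)$. It is trivial on $J$, so it is a coboundary. Thus $r'$ is one of the at most $p$ conjugates of $r$ under $r(D)$.

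(ii) Fix $r\in\mathcal O$. For $\psi\in\Psi$, restriction embeds $H^1(G,V_{\psi r})$ in the $\psi^{-1}$-eigenspace of $G$ on $H^1(D,V_r)$. These eigenspaces are independent.

(iii) The class of $\kappa_V$ is non-zero since $J$ has no fixed point on $J/I$. In any $B\rtimes G$-module structure on $V$, the $p'$-group $B$ commutes with $D$. As $V$ is cyclic or wild, $B$ acts by scalars, so $\ell/r\in\Psi_B$. Conversely, each $\psi\in\Psi_B$ satisfies $\psi(g*y)=\psi(y)$, so every pair with $\ell/r\in\Psi_B$ defines a module. By (ii), the condition $\kappa_V\in S(V)$ is the stated condition on the support. Now apply Corollary \ref{byV}.
\end{proof}

\begin{proposition}\label{tame}
Let $M$ be a tame module of $p$-power order, and let $I\leq I'\leq J$. Restriction to $D$ identifies $S_{I'}(M)$ with
$$ \{f\in\Hom_G(D,M_\ell)+\Hom_G(D,M_r): f(D\cap I')=0\}. $$
If $[J:I]=p^2$ and $M\cong\F_p^2$, then $\nu(M)=0$ unless $\overline D\cong\F_p^2$. In that case $S_I(M)$ is a subspace of $\Hom(\overline D,M)$. Let $d$ be its dimension, and let $k$ be the rank of the quadratic form $\det$ on it. Then
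$$ \nu(M)=(p-1)\,p^{d-1}\,(1-\epsilon p^{-k/2}), $$
where $\epsilon=0$ for $k$ odd, while for $k$ even $\epsilon=1$ if the non-degenerate part of the form is hyperbolic (or $k=0$) and $\epsilon=-1$ otherwise.
\end{proposition}
\begin{proof}
The restriction of $\kappa\in S_{I'}(M)$ lies in the stated set, and it determines $\kappa$ because $J=DI'$. Conversely, given $f$, put $\kappa(xz)=f(x)$ for $x\in D$ and $z\in I'$. This is a cocycle on $J$. Both summands of $f$ extend to cocycles on $G$, and $H^1(J,M)\to H^1(D,M)$ is injective, so $\kappa\in S_{I'}(M)$.

When $|M|=[J:I]$, the set of zeros of $\kappa\in S_I(M)$ is $I$ precisely when $f$ is onto. For $M\cong\F_p^2$ this forces $\overline D\cong\F_p^2$, and it then means that $\det f\neq0$. The result follows from the standard count of the zeros of a quadratic form over $\F_p$.
\end{proof}

These results cover all the factors (\ref{ci}). If $M=0$ then $c_i(M)=1$. If $|M|=p_i$, the sum in (\ref{ci}) is $|S_{J_i}(M)|-|S_{R_i\cap J_{i-1}}(M)|$, and Proposition \ref{tame} gives both terms. If $|M|=p_i^2$, then $R_i=J_0$ and $c_i(M)$ is the number of lifts with kernel $M$, given by Proposition \ref{scalar} or Proposition \ref{tame}.

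\begin{remark}\label{SG}
Let $n=pq$, with $q$ and $p=2q+1$ odd primes, and let $G$ be realised. Then $J=G'D$ has index $q$, and $B$, $V$ and $\mathcal O$ are unique. We have $w=p$ if $\ell,r\in\Psi\setminus\{1\}$, and $w=1$ otherwise. If $J$ is not normal, then $\Psi=1$ and there is a single structure, of cyclic type. If $J$ is normal, then $\Psi=\Psi_B$ has order $q$, and Proposition \ref{scalar} gives Table \ref{pq}.

\begin{table}[h]
\centerline{\begin{tabular}{|c|c|c|c|}\hline
$|\Sigma_{\mathcal O}|$ & $\Sigma_{\mathcal O}\subseteq\Psi\setminus\{1\}$ & \# cyclic type & \# non-abelian type\\ \hline
$1$ & yes & $p$ & $2p(q-2)+2$\\
$1$ & no & $1$ & $2(q-1)$\\
$2$ & yes & $0$ & $2p$\\
$2$ & no & $0$ & $2$\\ \hline
\end{tabular}}
\vskip3mm
\caption{Hopf-Galois structures of degree $pq$}\label{pq}
\end{table}

This agrees with the arXiv version of \cite{BML}, except that Table 5 there has $2p$ in place of $2$ for $G=C_p\times(C_p\rtimes C_q)$. That group has only $p$ Sylow $q$-subgroups, so the number of its automorphisms preserving $G'$ is $p(p-1)$ rather than $p^2(p-1)$.
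\end{remark}

\begin{remark}
Here is an example with $n=p^2q$, where $q$ is an odd prime dividing $p+1$. Let $\zeta\in\F_{p^2}$ have order $q$, and suppose that $G=D\rtimes\langle\tau\rangle$ with $\tau$ of order $q$ and $J=D$. By Proposition \ref{scalar}, a kernel on which $B$ acts non-trivially is tame and non-cyclic. So it is one of the modules $M(\alpha,\beta)=\F_{p^2}$ with $\ell(\tau)=\zeta^\alpha$, $r(\tau)=\zeta^\beta$ and $\alpha\neq\beta$ in $\F_q$. We have $M(\alpha,\beta)\cong M(-\alpha,-\beta)$ and $|\Aut(M)|=p^2-1$. Also $w=p^2$ if $\alpha\beta\neq0$, and $w=1$ otherwise.

First let $D=\F_{p^2}$, with $\tau$ acting as $\zeta$, and let $G'=1$. Then $\nu=|\GL_2(p)|$ for $M(1,-1)$. We have $\nu=p^2-1$ if just one of $\alpha$, $\beta$ is $\pm1$, and $\nu=0$ otherwise. This gives $p^3(p-1)+2p^2(q-3)+2$ structures of non-abelian type, which is the value found for this Galois group in \cite{CCD2}.

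Now let $D=\F_{p^2}\oplus\F_{p^2}$, with $\tau$ acting as $(\zeta,\zeta^\beta)$ for some $\beta\neq0,1$, and let $G'=\{(x,-x)\}$. The extension is no longer normal. Only $M(1,\beta)$ and $M(\beta,1)$ contribute. There are $2p^2$ structures of non-abelian type if $\beta\neq-1$, and $p^3(p-1)$ if $\beta=-1$.
\end{remark}

\subsection{Insoluble case}

Let $T=\PSL_2(s)$ with $s\geq5$ prime, and let $\Pi=\PGL_2(s)=\Aut(T)$. Then $\Hol(T)$ consists of the pairs $(\alpha,\beta)\in\Pi^2$ with $\alpha T=\beta T$, acting by $x\mapsto\alpha x\beta^{-1}$. Suppose that $[G:G']=|T|$. The structures of type $T$ correspond to the $\Pi$-conjugacy classes of pairs of homomorphisms $\ell,r:G\to\Pi$ which agree modulo $T$, agree on $G'$, and give a transitive action on $T$. The action of $\Pi$ on these pairs is free.

\begin{proposition}\label{simple}
Let $G$ be a transitive permutation group of degree $|T|$.
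\begin{itemize}
\item[(i)] If $G$ has a regular normal subgroup isomorphic to $T$, then $e(G,T)=2$.
\item[(ii)] Suppose that $G$ has a normal Sylow subgroup $U$ of order $s$, on which it acts by $\psi:G\to\F_s^\times$. Let $z$ be the number of homomorphisms $\rho:G/U\to\GL_2(s)/\{\pm1\}$ with determinant $\psi$ which satisfy $\rho(g)=\pm\mathrm{diag}(\psi(g),1)$ for $g\in G'$ and are transitive on the non-zero row vectors up to sign. Then $e(G,T)=2z/s$ if $\psi=1$, and $e(G,T)=2z$ otherwise.
\item[(iii)] In all other cases $e(G,T)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Take a pair $(\ell,r)$ as above, and view $G$ as a subgroup of $\Pi^2$.

Suppose first that one of the images, say $\ell(G)$, contains $T$. Then $\ell(\ker r)$ is trivial or contains $T$. If it is trivial, $r$ is injective and $G\cong T$ or $\Pi$, so $\ell=crc^{-1}$ for some $c\in\Pi$. Transitivity would then put the whole coset $c^{-1}T$ in one conjugacy class of $\Pi$. This is impossible, since all centralisers in $\Pi$ have order greater than $2$. Hence $T\times1\leq G$, and we are in case (i).

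In case (i) there is a structure with $T\times1\leq G$. For any other structure of type $T$, one of the two images contains $T$. By the previous paragraph, its left or its right translations then form a normal subgroup of $G$. This subgroup either equals $T\times1$ or centralises it, and in the latter event it is $1\times T$. So the only structures of type $T$ are the given one and its opposite.

Suppose now that neither image contains $T$. One of them, say $\ell(G)$, has order divisible by $s$, and so lies in a Borel subgroup. Transitivity gives $T\subseteq r(G)\ell(G)$. Thus $r(G)$ is transitive on the projective line, and its order is prime to $s$. So we are in case (ii), and $r(U)=1$.

In case (ii), the space $H^1(G,\F_s(\psi))$ has dimension $1$ and $s\nmid|G'|$. Hence the homomorphisms from $G$ to a Borel subgroup which are non-trivial on $U$ form one conjugacy class, with a representative
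$$ \ell(g)=\begin{pmatrix}\psi(g)&a(g)\\0&1\end{pmatrix},\qquad a(G')=0. $$
The centraliser of its image has order $s$ if $\psi=1$, and order $1$ otherwise. A homomorphism $r$ agrees with $\ell$ modulo $T$ precisely when each $r(g)$ has a representative $\rho(g)$ of determinant $\psi(g)$, which is then unique up to sign. The $U$-orbit of $x\in\SL_2(s)/\{\pm1\}$ is given by its bottom row $\pm v$, and $g$ sends this to $\pm v\rho(g)^{-1}$. So there are $z$ choices for $r$. Interchanging $\ell$ and $r$ accounts for the factor $2$.
\end{proof}

For $I\geq G'$, let $G_I$ be the permutation group induced by $G$ on $G/I$. We can now complete the enumeration.

\begin{theorem}\label{insol}
Let $N=T\times N'$ be an insoluble group of cubefree order $n$, as in Lemma \ref{cf}. Then
$$ e(G,N)=\sum_{(I_1,I_2)}e(G_{I_1},T)\,e(G_{I_2},N'), $$
summed over the subgroups of indices $|T|$ and $|N'|$ with $I_1\cap I_2=G'$. The factors are given by Proposition \ref{simple} and Theorem \ref{main}.

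Consequently, a transitive group $G$ of cubefree degree is realised if and only if one of the following holds:
\begin{itemize}
\item[(i)] (\ref{index}) is satisfied, and there is a top $A$ such that each $\mathcal M_i(A)$ contains a module with $c_i(M)\neq0$;
\item[(ii)] for some $T$ there is a pair $(I_1,I_2)$ as above such that $G_{I_2}$ satisfies (i), and $G_{I_1}$ is as in Proposition \ref{simple}(i), or as in Proposition \ref{simple}(ii) with $z>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Both factors of $N$ are characteristic, so a structure of type $N$ is the product of its two quotient structures. Conversely, a product of structures on $G/I_1$ and $G/I_2$ has order $n$ and point stabiliser $G'$, so it is a structure on $G/G'$.
\end{proof}

\section{The largest number of Hopf-Galois structures}

All implied constants in the next lemma are absolute.

\begin{lemma}\label{bound}
In the setting of \S\ref{local}, the number of lifts of $B$ to $G/I$ is:
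\begin{itemize}
\item[(i)] at most $2p^3$ if $[J:I]=p$, and at most $2p^2$ if also $m$ is squarefree;
\item[(ii)] $O(p^9)$ if $[J:I]=p^2$, and $O(p^8)$ if also $m$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
An abelian group of cubefree order is generated by two elements. Since $|\Psi|$ divides $m$, we have $|\Psi|\leq p^2$, and $|\Psi|\leq p$ for squarefree $m$. Also $\psi^2=1$ has at most four solutions in $\Psi$. In Proposition \ref{scalar}, each orbit and each value of $\ell/r$ give at most two pairs. This proves (i). With Lemma \ref{fibre}, it also shows that the cyclic and wild $V$ contribute at most $2p^7$ to (ii).

Let $V\cong\F_p^2$ be the tame structure. As $w\leq p^2$, it suffices to show that $O(p^7)$ module structures on $V$ have $\kappa_V\in S(V)$, and that $O(p^6)$ do if $m$ is odd. A module structure is given by $r$ and by $\chi:B\to\GL_2(p)$, subject to
\begin{equation}\label{chi}
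r(g)\chi(y)r(g)^{-1}=\chi(g*y).
\end{equation}

Let $W$ be the $G$-submodule of $\Hom(D,\overline\F_p)$ generated by the two coordinates of $\kappa_V|_D$. It is independent of $\chi$ and $r$. If any module structure contributes, Proposition \ref{tame} gives $\dim W\leq4$. Since $\kappa_V|_D$ is onto, that proposition also gives the following, for a contributing module structure.
\begin{itemize}
\item[$(\dagger)$] If $D\leq G_0\leq G$ and $X$ is a non-zero $B\rtimes G_0$-quotient of $V\otimes\overline\F_p$, then $X_\ell$ or $X_r$ shares a $G_0$-composition factor with the dual $W^*$.
\end{itemize}
All these modules are semisimple. We also use two facts about the $p^2$ maximal tori of $\GL_2(p)$. A group of cubefree order has at most $p^4$ homomorphisms to a given torus. At most $p+1$ matrices interchange the eigenlines of a given torus and have a prescribed square, since they differ by elements of the torus of determinant $1$.

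{\em Case 1: $\chi(B)$ is scalar.} There are at most $p^2$ choices for $\chi$. By $(\dagger)$, there are then $O(1)$ possibilities for each composition factor of $V_r\otimes\overline\F_p$, and so $O(1)$ conjugacy classes of $r$. Each class has fewer than $p^3$ members. The total is $O(p^5)$.

{\em Case 2: $\chi(B)$ is abelian but not scalar.} It lies in a maximal torus, so there are at most $p^6$ choices for $\chi$. Let $G_0$ be the subgroup of index at most $2$ fixing both eigencharacters of $\chi$. By (\ref{chi}), $r(G_0)$ preserves both eigenlines. Applying $(\dagger)$ to each of them leaves $O(1)$ choices for $r|_{G_0}$. If $g\notin G_0$, then $r(g)$ interchanges the eigenlines and has a known square, so it has at most $p+1$ possible values. If $m$ is odd we can take $g\in J$, and then $r(g)$ is already known. The total is $O(p^7)$, or $O(p^6)$ for odd $m$.

{\em Case 3: $\chi(B)$ is non-abelian.} A factor $\PSL_2(s)$ of $B$ acts trivially, because $\SL_2(p)$ has only one involution. So $\chi(B)$ is soluble. Its Fitting subgroup is abelian and self-centralising, hence not scalar, and $\chi(B)$ interchanges the two eigenlines of this subgroup. Thus $m$ is even and $\chi$ is absolutely irreducible. Moreover $\chi$ is as in Case 2 on one of the at most three subgroups of index $2$ in $B$. This gives $O(p^7)$ choices for $\chi$. By (\ref{chi}), $\chi$ determines $r$ up to a factor $\psi\in\Psi$. The common composition factor in $(\dagger)$ determines $\psi$ up to $O(1)$ choices if it has dimension $1$. If it has dimension $2$, taking determinants does the same for $\psi^2$. So there are $O(1)$ choices for $r$.
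\end{proof}

The next lemma is needed only for the insoluble types.

\begin{lemma}\label{affine}
Let $G'\leq J\leq G$ and let $p$ be prime. For each character $\psi:J\to\F_p^\times$, at most $p^3$ cocycles $J\to\F_p(\psi)$ vanish on $G'$. Up to rescaling, $J$ has at most $p(p+1)$ transitive affine actions on $\F_p$ in which $G'$ fixes $0$.
\end{lemma}
\begin{proof}
Let $h_\psi$ be the dimension of the image of these cocycles in $H^1(J,\F_p(\psi))$, and let $h=\sum_\psi h_\psi$. Cocycles representing bases define an affine action of $J$ on $\F_p^h$ in which $G'$ fixes $0$. On the common kernel of the $\psi$, whose index is prime to $p$, they restrict to linearly independent homomorphisms. So the action is transitive, $p^h$ divides $n$, and $h\leq2$. Both statements follow, since there are at most $p$ coboundaries for each $\psi$.
\end{proof}

\begin{proposition}\label{upper}
We have $e(G)\leq n^{9/2+o(1)}$. The exponent $9/2$ may be replaced by $4$ for odd $n$, and by $2$ for squarefree $n$.
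\end{proposition}
\begin{proof}
The number of prime factors of $n$ is $o(\log n)$, so a constant factor for each prime contributes $n^{o(1)}$. The number of structures on $G/J_0$ is bounded. For soluble types, the result therefore follows from Lemmas \ref{chain} and \ref{bound}. Insoluble types occur only when $4\mid n$. To treat them, we may fix $T=\PSL_2(s)$. We may also assume that $G$ lies in the holomorph of a group of order $n$, so that $\log|G|=O(\log^2n)$.

We first show that a homomorphism $G'\to\Pi$ has at most $s^6n^{o(1)}$ extensions to $G$. A homomorphism whose image contains $T$ is determined up to conjugacy by its kernel, which is the centraliser of a non-abelian chief factor. So there are at most $\log_2|G|$ conjugacy classes of these. For the others, note that $G$ is generated by $G'$ together with two $q$-elements for each prime $q\mid n$. Thus there are $O(1)$ extensions into each of the $O(s^6)$ subgroups isomorphic to $A_4$, $S_4$ or $A_5$, and $O(s^4)$ into each of the $s^2$ torus normalisers. For each Borel subgroup there are at most $s^2$ choices of linear part, and then at most $s^3$ choices of cocycle by Lemma \ref{affine}. This proves the assertion.

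A structure of type $T$ on some $G/I_1$ with $I_1\geq G'$ is given by a pair $(\ell,r)$ agreeing on $G'$. By the proof of Proposition \ref{simple}, we may suppose that either $\ell(G)\geq T$, or $\ell$ is a transitive affine action on $\F_s$ in which $G'$ fixes $0$. Up to conjugacy there are at most $s^2n^{o(1)}$ such $\ell$. Hence there are at most $s^8n^{o(1)}$ choices for $I_1$ and its structure.

Fix one of these, and build the structure $N'$ of Theorem \ref{insol} one prime at a time, in increasing order. Suppose that its quotient $B$ involving the primes less than $p$ has been chosen, on $G/J$. Let $B'$, on $G/I$, be the next quotient.

If $p$ divides $|T|$ then $[J:I]=p$. There are at most $p(p+1)$ choices for $I$ by Lemma \ref{affine}, and at most $2p^3$ lifts for each. (For $p=3$ we have $J=G$, and there is one lift.) This gives $O(p^5)$ choices.

If $p\nmid|T|$, then $G$ acts on $T\times B$ as a $p'$-group, and $B'$ is determined by the lift $T\times B'$ of $T\times B$ to $G/(I_1\cap I)$. The subgroup $I_1\cap I$ depends only on $I_1$ and $p$, by Lemma \ref{chain} applied to the structure $N'$ on $I_1/G'$. Lemma \ref{bound} then gives $O([J:I]^{9/2})$ choices.

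The total is at most $n^{o(1)}s^8\,|T|^{1/2}\,|N'|^{9/2}\leq n^{9/2+o(1)}$.
\end{proof}

For lower bounds we let a group built from small primes act on many larger primes, as is done in counting groups \cite{EMM,DJ}. Here the prime factors of $p-1$ must be kept apart from those of $p+1$.

\begin{lemma}\label{primes}
Let $0<\delta<1$. For each large integer $x$ there are coprime odd squarefree integers $u$, $v$, with all prime factors less than $x$, and a set $\mathcal P$ of primes in $(x,2x]$, such that $\log(uv)=o(|\mathcal P|)$ and
$$ u_p:=\gcd(u,p-1)\geq x^{1-\delta},\qquad v_p:=\gcd(v,p+1)\geq x^{1-\delta}\qquad(p\in\mathcal P). $$
\end{lemma}
\begin{proof}
By the upper bound sieve \cite[Theorem 3.12]{HR}, for either sign, the number of primes $q\leq y$ with $jq\pm1$ prime is $O(jy/(\varphi(j)\log^2y))$, uniformly in $j$. Let $0<\eta<1/2$. Take $y=3x/j$ and sum over $j\leq3x^\eta$. For large $x$, we find that $O(\eta x/\log x)$ primes $p\leq2x$ are such that $p^2-1$ has a prime factor exceeding $x^{1-\eta}$. Fix $\eta$ so small that this excludes at most half the primes in $(x,2x]$.

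Exclude also the $O(x^{1-\delta/3})$ primes for which $p-1$ or $p+1$ is divisible by a square exceeding $x^{2\delta/3}$. For each remaining $p$, the odd primes dividing $p-1$ have product at least $x^{1-\delta}$, and the same holds for $p+1$.

Now assign each odd prime up to $x^{1-\eta}$ to $u$ or to $v$, independently and with equal probability. Let $\mathcal P$ consist of the remaining $p$ for which all odd prime factors of $p-1$ divide $u$ and all those of $p+1$ divide $v$. As $p^2-1$ has $o(\log x)$ prime factors, each remaining $p$ lies in $\mathcal P$ with probability $x^{-o(1)}$. So some assignment has $|\mathcal P|\geq x^{1-o(1)}$, whereas $\log(uv)=O(x^{1-\eta})$.
\end{proof}

\begin{theorem}\label{growth}
The upper limit of $\log e_{\max}(n)/\log n$ is $9/2$ over the cubefree integers, $4$ over the odd cubefree integers, and $2$ over the squarefree integers. In each case it is approached by Galois extensions with soluble Galois group.
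\end{theorem}
\begin{proof}
Proposition \ref{upper} gives the upper bounds. Take $u$, $v$ and $\mathcal P$ from Lemma \ref{primes}. Put
$$ B=C_u^2\times(C_v^2\rtimes C_2),\qquad V=\bigoplus_{p\in\mathcal P}\F_p^2,\qquad G=V\rtimes B, $$
where $C_2$ inverts $C_v^2$, and $B$ acts on $V$ by its character of order $2$. Let $G$ act regularly, so that $n=2u^2v^2\prod p^2$.

We apply Corollary \ref{byV} with $I=1$ and $J=V$, giving $G/J=B$ and $V$ their own group laws. Let $r$ be the conjugation action of $G$ on $V$. The projection $G\to V$ is a cocycle for $r$ which extends $\kappa_V$. As $r$ is scalar and $*$ is trivial, any family of representations $\chi_p:B\to\GL_2(p)$ gives a module structure with $\kappa_V\in S(V)$. If every $\chi_p$ is irreducible, then $w(V)=\prod p^2$.

Choose a character $\theta:C_u^2\to\F_p^\times$, and a non-trivial character $\theta'$ of $C_v^2$ with values of norm $1$ in $\F_{p^2}$. Let $C_u^2\times C_v^2$ act on $\F_{p^2}$ by $\theta\theta'$, and $C_2$ by the Frobenius map. This gives $u_p^2(v_p^2-1)/2$ classes of absolutely irreducible representations, each with $p^3-p$ members. Hence, for large $x$,
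$$ e(G)\geq\prod_{p\in\mathcal P}\tfrac12\,p^2(p^3-p)\,u_p^2(v_p^2-1)\geq\prod_{p\in\mathcal P}p^{9-5\delta}\geq n^{9/2-3\delta}. $$

For odd degree, take $B=C_u^2$, acting on each $\F_p^2$ by a non-trivial scalar character $r_p$. Let $\chi_p$ be diagonalisable, with two distinct eigencharacters different from $r_p^{-1}$. Again $w(V)=|V|$, and
$$ e(G)\geq\prod_{p\in\mathcal P}\tfrac12\,p^3(p+1)(u_p^2-1)(u_p^2-2)\geq n^{4-3\delta}. $$

For squarefree degree, take $B=C_u$ and $V=\bigoplus\F_p$, with each $r_p\neq1$ and $\chi_p\neq r_p^{-1}$. Then $e(G)\geq\prod p(u_p-1)\geq n^{2-3\delta}$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding Comments}

For any given transitive group of cubefree degree, Theorems \ref{main} and \ref{insol} decide whether it is realised and count its Hopf-Galois structures of each type. Unlike \cite{BML} in its special case, we have not counted the isomorphism classes of realised groups of a given degree.

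By Remark \ref{Agroups}, the lifting method reaches every soluble type with abelian Sylow subgroups, whatever the degree. What is lost once cubes are allowed is the canonical chain of Lemma \ref{chain}, together with the short list of fibres in Table \ref{fibres}. It would be interesting to find the analogue of the exponent $9/2$ for degrees free of $k$th powers when $k\geq4$.

\end{document}
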